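\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
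\newcommand{\gJ}{\mathfrak{J}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\qelbar}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\hecke}{\overset{\leftarrow}{H}_H}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}
\title[Geometric Howe correspondence for $(\GL_1,\GL_m)$]{A short proof of the
geometric Howe correspondence for $(\GL_1,\GL_m)$ at the Iwahori level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns Farang-Hariri's theorem expressing the Iwahori level Howe
correspondence for $(\GL_1,\GL_m)$ through the equivariant $K$-group of a
subregular Springer fiber. We give a short proof, which identifies both
bimodules with a ring of functions on $m$ points. As in the original proof, the
affine Hecke algebra acts on the $K$-group by restriction from the flag variety.
The specialization $s=q^{1/2}$ is replaced by the inversion of $1-s^2$, which is
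optimal. In an appendix we show that the convolution action on the same
$K$-group gives the dual bimodule, and that for $m\geq 3$ this is a different
bimodule.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Our aim is to give a short proof of the main theorem of \cite{FH}, which
describes the geometric Howe correspondence at the Iwahori level for the pair
$(\GL_1,\GL_m)$ in terms of the Langlands dual groups. The idea is that the two
bimodules to be compared are one and the same ring of functions on $m$ points.

\medskip
The classical Howe correspondence for pairs of type II was made explicit by
M\'inguez \cite{Mi}. Its geometric study goes back to V.~Lafforgue and Lysenko
\cite{LL}, and the unramified case is due to Lysenko \cite{Ly}. At the Iwahori
level, Farang-Hariri attached a stack $\cX$ to a morphism
$\check G\times\mathrm{SL}_2\to\check H$, conjectured that $K(\cX)$ describes the
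correspondence, and treated the pairs $(\GL_1,\GL_m)$ in \cite[Theorem G]{FH}.
Recent results in the same spirit are Fu's description of the unramified derived
category for $(\GL_n,\GL_m)$ \cite{Fu} and Shtotland's theorem on
$\GL_{2n}/\mathrm{Sp}_{2n}$ at the Iwahori level \cite{Sh}.

\medskip
Here is the setting. Let $G=\GL_1$, $H=\GL_m$, $F=\K((t))$ and $\Pi(F)=F^m$. Put
\[
A=\Z[s^{\pm1}],\qquad A'=A[(1-s^2)^{-1}],\qquad R=A[g^{\pm1}].
\]
The ring $R$ is both the representation ring of $\check G\times\Gm$ and the
extended affine Hecke algebra $\HH_G$. Thus a bimodule over $\HH_G$ and $\HH_H$
is an $R$-module with an $R$-linear action of $\HH_H$. The first bimodule is
\[
\cM=K(DP_{I_G\times I_H}(\Pi(F))),
\]
the Grothendieck group of sums of shifted Iwahori-equivariant perverse sheaves on
$\Pi(F)$. It contains the class $\IC^0$ of the constant perverse sheaf on
$\K[[t]]^m$. The second one is the Grothendieck group of coherent sheaves
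\[
K(\cX)=K^{\check G\times\Gm}(\cB_x),
\]
where $\cB_x$ is the Springer fiber of a subregular nilpotent element $x$. Let
$\cP$ be the polynomial representation of $\HH_H$ with coefficients in $R$.
Restricting line bundles from the flag variety of $\check H$ to $\cB_x$ gives a
map $\rho:\cP\to K(\cX)$. In \cite[\S9.1]{FH} the action of $\HH_H$ on $K(\cX)$
is defined by asking this restriction to be an equivariant surjection, and the
isomorphism with $\cM$ is obtained after the specialization $A\to\qelbar$,
$s\mapsto q^{1/2}$, where $q$ is a prime power. This specialization factors
through $A'$, so the following theorem contains that result.

\begin{thma}[Theorem \ref{main}]
Let $m\geq1$. There is a unique bimodule structure on $K(\cX)\otimes_AA'$ making
$\rho$ equivariant, and there is a unique isomorphism of bimodules
\[
\cM\otimes_AA'\iso K(\cX)\otimes_AA'
\]
which sends $\IC^0$ to the class of the structure sheaf.
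\end{thma}

Let us outline the proof. The algebra $\HH_H$ is generated by a length zero
element $\pi$, its inverse, and one finite generator $T_1$. In \S\ref{sec:hecke}
we compute the action of $\pi$ and $T_1$ on $\cM$. In \S\ref{sec:K} we show that
$\rho$ becomes surjective over $A'$, and that its kernel is the ideal $J$ of
Laurent polynomials vanishing at the $m$ torus fixed points of $\cB_x$. In
\S\ref{sec:main} we prove that $\cM\simeq\cP/J$, already over $A$. The only
relation to be checked amounts to
\[
(1-s^{m-2}X_1)(1-s^{m-2}X_2)\in J,
\]
and it holds because one of the two factors vanishes at each fixed point.

This identity replaces the central computation of \cite{FH}, where the affine
simple reflection is evaluated in $\cP$ by induction along a reduced word and the
result is expanded in a basis by means of exact sequences. We also dispense with
the other results invoked there: the classification of simple objects for general
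$(\GL_n,\GL_m)$, the unramified correspondence, Gaitsgory's central functor, the
cellular fibration lemma and Lusztig's basis of $K(\cX)$. The existence of the
action on $K(\cX)\otimes_AA'$, taken for granted in \cite{FH}, is proved on the
way.

\medskip
One point in the statement requires care. In \cite[\S8]{FH} the group $K(\cX)$ is
first given an action of $\HH_H$ by convolution, and this action is not
distinguished there from the one used in the proof. They are in fact different.
Write $K(\cX)_{\conv}$ for the bimodule defined by convolution. The appendix,
which is not needed for Theorem A, settles this other reading of
\cite[Theorem G]{FH}: it is false for $m\ge 3$, and it becomes true after
dualizing or after a localization.

\begin{thmb}[Theorem \ref{convolution}]
The bimodule $K(\cX)_{\conv}$ is the $R$-dual of $\cM$. It becomes isomorphic to
$\cM$ after inverting $(1-gs^m)(1-gs^{-m})$. For $m\geq3$ it is not isomorphic to
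$\cM$, even after the specialization $s\mapsto q^{1/2}$.
\end{thmb}

Several ingredients come from earlier work. The comparison map itself, formula
\eqref{fk} and the formulas of Proposition \ref{action} are Farang-Hariri's; we
include their proofs. Constructing an action on the equivariant cohomology or
$K$-theory of a Springer fiber from its fixed points is a known method, used for
the symmetric group in \cite{AH} and \cite{Uma}. The vanishing behind Lemma
\ref{stable} is the one underlying calibrated representations \cite{Ram}. The
convolution module of a subregular element was computed by Lusztig \cite{Lu3},
see also \cite{BKK}, and the duality in Theorem B is modelled on his duality
between the $K$-groups of a Springer fiber and of its Slodowy variety \cite{Lu2}.
We use no result from these papers.

\section{Notation}\label{sec:notation}

Let $\K$ be an algebraic closure of $\mathbb{F}_q$ and let $\cO=\K[[t]]$.
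Constructible sheaves have coefficients in $\qelbar$, where $\ell\nmid q$, and
Tate twists are omitted. The dual groups are taken over $\qelbar$. When $m=1$,
all assertions involving simple reflections are to be ignored.

\medskip
Let $e_1,\dots,e_m$ be the standard basis of $F^m$. Define $w_1\in H(F)$ by
$w_1e_j=e_{j+1}$ for $j<m$ and $w_1e_m=t^{-1}e_1$. The lattices
$U^k=w_1^k\cO^m$, $k\in\Z$, form an increasing chain with $U^{k+m}=t^{-1}U^k$.
The Iwahori subgroup $I_H$ is the common stabilizer of the $U^k$, and it is
normalized by $w_1$. We have $I_G=\cO^*$.

The algebra $\HH_H$ has the $A$-basis $(T_w)$ indexed by the extended affine Weyl
group. Let $s_i$, $i\in\Z/m$, be the simple reflections, with $s_i=(i,i+1)$ for
$1\le i<m$. The element $w_1$ has length zero. Put
\[
\pi=T_{w_1},\qquad T_i=T_{s_i},\qquad C_i=s^{-1}(T_i+1).
\]
Then $(T_i+1)(T_i-s^2)=0$ and $\pi T_i\pi^{-1}=T_{i+1}$. In particular
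\emph{$\HH_H$ is generated over $A$ by $\pi^{\pm1}$ and $C_1$.}

\medskip
We recall the Bernstein presentation, see \cite[\S3]{Lu1}. For $0\le k\le m$ let
$\omega_k=(1^k,0^{m-k})$, and define $X_1,\dots,X_m\in\HH_H$ by
\[
X_1\cdots X_k=s^{k(m-k)}\,T_{t^{\omega_k}}^{-1}.
\]
The $X_i^{\pm1}$ commute, and together with $T_1,\dots,T_{m-1}$ they generate
$\HH_H$. The polynomial representation $\cP$ is obtained by inducing the
character $T_w\mapsto s^{2\ell(w)}$ of the finite Hecke algebra and extending
scalars to $R$. One has $\cP=R[X_1^{\pm1},\dots,X_m^{\pm1}]$, where the $X_i$ act
by multiplication and, for $1\le i<m$,
\begin{equation}\label{DL}
T_if=s^2f+(X_{i+1}-s^2X_i)\,\frac{f-s_if}{X_i-X_{i+1}}.
\end{equation}
Here $s_i$ exchanges $X_i$ and $X_{i+1}$. These are the conventions of
\cite[\S9.1]{FH}.

For $k\in\Z$ put $f_k=\pi^k\cdot1\in\cP$. If $0\le k\le m$, then
$t^{\omega_k}w_1^k$ is the permutation $\tau_k:j\mapsto j+k \bmod m$, of length
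$k(m-k)$. Hence $\pi^k=s^{-k(m-k)}X_1\cdots X_kT_{\tau_k}$, which gives
\begin{equation}\label{fk}
\pi^m=X_1\cdots X_m,\qquad f_k=s^{k(m-k)}X_1\cdots X_k\quad(0\le k\le m).
\end{equation}

\section{Simple objects and Hecke functors}\label{sec:hecke}

We first spell out the definitions of \cite[\S\S3--4]{FH} in our case. The
category $P_{I_G\times I_H}(\Pi(F))$ is the inductive limit of the categories of
equivariant perverse sheaves on the vector spaces $U^b/U^a$, as $a\to-\infty$ and
$b\to+\infty$. The transition functors are extension by zero and shifted inverse
image. Let $\IC^k$ be the object given by the constant perverse sheaf on
$U^k/U^a$. The group $\cM$ is the free $A$-module on the simple objects, with $s$
acting as the shift $[-1]$.

The action of $\HH_H$ on this basis is given by the Hecke functors
$\hecke(L_w,-)$, where $L_w$ is the IC-sheaf of the Schubert variety
$\overline{\Fl}{}^w_H\subset H(F)/I_H$. The classes of $L_{w_1}$ and $L_{s_i}$
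are $\pi$ and $C_i$. If $\overline{\Fl}{}^w_H$ is smooth, then by definition
$\hecke(L_w,\IC^k)$ is the direct image, under $(hI_H,v)\mapsto v$, of the
constant perverse sheaf on
\begin{equation}\label{corr}
\{(hI_H,v)\mid hI_H\in\overline{\Fl}{}^w_H,\ v\in hU^k/U^a\},\qquad a\ll0.
\end{equation}
The action of $\HH_G$ is defined likewise, $g$ being the class of the point
$tI_G\in G(F)/I_G$.

\begin{proposition}\label{action}
The $\IC^k$, $k\in\Z$, form an $A$-basis of $\cM$. One has
$g\,\IC^k=\IC^{k-m}$, $\pi\,\IC^k=\IC^{k+1}$ and
\[
C_1\IC^1=\IC^0+\IC^2,\qquad
C_1\IC^k=(s+s^{-1})\,\IC^k\quad\text{if }k\not\equiv1 \bmod m.
\]
\end{proposition}

\begin{proof}
The group $I_G$ acts through the center of $I_H$. The set $U^0\setminus U^{-1}$
consists of the vectors of $\cO^m$ whose last coordinate is a unit, so it is the
orbit $I_He_m$. Translating by $w_1$, we see that each $U^k\setminus U^{k-1}$ is
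an orbit. Thus the orbit closures in $U^b/U^a$ are the subspaces $U^k/U^a$. For
large $r$, the group $I_H$ acts on $U^b/U^a$ through the units of the algebra $E$
of matrices over $\cO/t^r$ which are upper triangular modulo $t$. The stabilizer
of a vector $v$ is open in the affine space $\{e\in E\mid ev=v\}$, hence
connected. So equivariant local systems on the orbits are constant, and the
simple objects are the $\IC^k$.

The formulas for $g$ and $\pi$ express that $tU^k=U^{k-m}$ and $w_1U^k=U^{k+1}$.
For $w=s_1$ the Schubert variety is a projective line. As $hI_H$ runs through it,
$hU^1/U^0$ runs through the lines in the plane $U^2/U^0$, while $hU^k=U^k$ for
$k\not\equiv1$. So for $k\not\equiv1$ the variety \eqref{corr} is
$\PP^1\times U^k/U^a$, and the direct image is $\IC^k[1]\oplus\IC^k[-1]$. For
$k=1$ it is the blow-up of $U^2/U^a$ along the subspace $U^0/U^a$ of codimension
two, and the direct image is $\IC^2\oplus\IC^0$.
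\end{proof}

\section{Structure of the group \texorpdfstring{$K(\cX)$}{K(X)}}\label{sec:K}

Let $u_1,\dots,u_m$ be the standard basis of $\qelbar^{\,m}$. The morphism
$\check G\times\mathrm{SL}_2\to\check H$ is the sum of the standard character of
$\check G$ on $\langle u_1\rangle$ and of the irreducible representation of
$\mathrm{SL}_2$ on $\langle u_2,\dots,u_m\rangle$. So $\check G\times\Gm$ acts on
$u_1$ by the character $g$, and on $u_j$ by $s^{m+2-2j}$ for $j\geq2$. The
standard nilpotent element of $\mathrm{Lie}(\mathrm{SL}_2)$ is sent to the
endomorphism $x$ with $xu_1=xu_2=0$ and $xu_j=u_{j-1}$ for $j\ge3$. Writing
$\widetilde\cN\to\cN$ for the Springer resolution, one defines
\[
\cX=\bigl(\widetilde\cN_{\check G}/(\check G\times\Gm)\bigr)
\times_{\cN_{\check H}/(\check H\times\Gm)}
\bigl(\widetilde\cN_{\check H}/(\check H\times\Gm)\bigr).
\]
Here $\widetilde\cN_{\check G}$ is a point, which is mapped to $x$. Hence
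$K(\cX)=K^{\check G\times\Gm}(\cB_x)$, where $\cB_x$ is the (reduced) variety of
complete flags $F_1\subset\dots\subset F_m$ stable under $x$. The ring $\cP$ acts
on $K(\cX)$, the variable $X_i$ acting as the tensor product with
$(F_i/F_{i-1})^{-1}$, and
\[
\rho(f)=f\cdot[\cO_{\cB_x}].
\]

\medskip
Let us recall why $\cB_x$ is a chain of projective lines. For $1\le i<m$, an
$x$-stable flag satisfies $\mathrm{Im}\,x^{m-i}\subset F_i\subset\mathrm{Ker}\,x^i$,
that is,
\[
F_i=\langle u_2,\dots,u_i\rangle\oplus l_i
\quad\text{for a line } l_i\subset\langle u_1,u_{i+1}\rangle.
\]
Every subspace of this form is $x$-stable, and for $i\le m-2$ one has
$F_i\subset F_{i+1}$ if and only if $l_i=\langle u_{i+1}\rangle$ or
$l_{i+1}=\langle u_1\rangle$. So, for $m\geq 2$, the variety $\cB_x$ is the union
of the following coordinate lines $V_1,\dots,V_{m-1}$ in $(\PP^1)^{m-1}$:
\[
V_i=\{\,l_j=\langle u_{j+1}\rangle\text{ for }j<i,\quad
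l_j=\langle u_1\rangle\text{ for }j>i\,\}.
\]
The fixed points of $\check G\times\Gm$ are $p_1,\dots,p_m$, where $p_k$ is the
flag of the ordered basis $(u_2,\dots,u_k,u_1,u_{k+1},\dots,u_m)$. The line $V_i$
joins $p_i$ to $p_{i+1}$. An element $f\in\cP$ acts on $[\cO_{p_k}]$ by the
scalar $f(p_k)\in R$, where
\begin{equation}\label{values}
X_i(p_k)=\begin{cases}
s^{2i-m}&\text{if }i<k,\\
g^{-1}&\text{if }i=k,\\
s^{2i-m-2}&\text{if }i>k.
\end{cases}
\end{equation}
We put
\[
J=\{f\in\cP\mid f(p_1)=\dots=f(p_m)=0\}.
\]
The point $p_k$ cuts the chain into the two closed pieces
\[
Y_k=\{p_1\}\cup V_1\cup\dots\cup V_{k-1},\qquad
Y'_k=V_k\cup\dots\cup V_{m-1}\cup\{p_m\}.
\]
Let $y_k$ and $y'_k$ be the classes of their structure sheaves. Thus
$y_m=y_1'=\rho(1)$.

\begin{lemma}\label{free}
The classes $y_1,\dots,y_m$ form an $R$-basis of $K(\cX)$, and the annihilator of
$K(\cX)$ in $\cP$ is $J$.
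\end{lemma}

\begin{proof}
We use two standard facts \cite[\S\S5.2, 5.4]{CG}: the sequence of equivariant
$K$-groups of a closed subvariety, the ambient variety and the open complement is
right exact; and the equivariant $K$-group of a linear representation is
generated over $R$ by the structure sheaf. As $Y_1$ is a point and each
$Y_{k+1}\setminus Y_k$ is a one-dimensional representation, the $y_k$ generate
$K(\cX)$.

The $m$ classes $[\cO_{p_k}]$ are linearly independent over $R$. Indeed, they are
eigenvectors of $\cP$ for distinct characters by \eqref{values}, and they are not
torsion since their Euler characteristic is $1$. So $K(\cX)$ has rank $m$ over
the domain $R$, and the $m$ generators $y_k$ form a basis. Finally, the
$[\cO_{p_k}]$ span a submodule of full rank in this free module. Therefore $f$
annihilates $K(\cX)$ if and only if it annihilates all the $[\cO_{p_k}]$.
\end{proof}

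\begin{proposition}\label{basis}
The classes $\rho(f_0),\dots,\rho(f_{m-1})$ are linearly independent over $R$,
and their span contains $(1-s^2)K(\cX)$. The kernel of $\rho$ is $J$.
\end{proposition}

\begin{proof}
Let $1\le k<m$. The determinant of $\langle u_2,\dots,u_k\rangle$ is the
character $s^{(k-1)(m-k)}$. So by \eqref{fk}, $\rho(f_k)$ is the class of the
line bundle $E_k=s^{m-k}l_k^{-1}$. It has degree one on $V_k$ and degree zero on
the other lines, and its fibers at $p_1$ and $p_m$ are $g^{-1}s^{m-k}$ and $s^k$.
Cutting the chain at either end of $V_k$ gives exact sequences
\begin{gather*}
0\to E_k|_{Y'_k}(-p_k)\to E_k\to E_k|_{Y_k}\to0,\\
0\to E_k|_{Y_{k+1}}(-p_{k+1})\to E_k\to E_k|_{Y'_{k+1}}\to0.
\end{gather*}
Each outer term is a line bundle on a chain, of degree zero on every line. It is
therefore the structure sheaf twisted by a character, which can be read at $p_1$
or at $p_m$. This gives
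\[
\rho(f_k)=g^{-1}s^{m-k}\,y_j+s^k\,y'_j\qquad\text{for }j=k\text{ and }j=k+1.
\]
Together with $\rho(f_0)=y_1'$, it shows that $y'_k$ cancels in
$\rho(f_k-sf_{k-1})$:
\begin{equation}\label{diagonal}
\rho(f_k-sf_{k-1})=\begin{cases}
g^{-1}s^{m-1}\,y_1&\text{if }k=1,\\
g^{-1}s^{m-k}(1-s^2)\,y_k&\text{if }1<k<m.
\end{cases}
\end{equation}
Since also $\rho(f_0)=y_m$, the first assertion follows from Lemma \ref{free}.

If $\rho(f)=0$, then $f$ annihilates $\rho(\cP)$, which contains $(1-s^2)K(\cX)$.
As $K(\cX)$ is torsion free, $f$ annihilates $K(\cX)$, so $f\in J$. Conversely,
$J$ annihilates $[\cO_{\cB_x}]$ by Lemma \ref{free}.
\end{proof}

\section{The Howe correspondence and \texorpdfstring{$K(\cX)$}{K(X)}}
\label{sec:main}

\begin{lemma}\label{stable}
The ideal $J$ is an $\HH_H$-submodule of $\cP$.
\end{lemma}

\begin{proof}
Let $f\in J$ and $1\le i<m$. We have to see that the last term of \eqref{DL}
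vanishes at every $p_k$. If $k\notin\{i,i+1\}$, then $X_{i+1}-s^2X_i$ vanishes at
$p_k$ by \eqref{values}. If $k\in\{i,i+1\}$, then $f-s_if$ vanishes at $p_k$,
because $s_i$ exchanges $p_i$ and $p_{i+1}$, while $X_i-X_{i+1}$ does not vanish
there.
\end{proof}

\begin{theorem}\label{main}
Let $m\geq1$.
\begin{enumerate}
\item The $A$-linear map $\gJ:\cM\to\cP/J$ sending $\IC^k$ to $f_k$ for all
$k\in\Z$ is an isomorphism of bimodules.
\item There is a unique bimodule structure on $K(\cX)\otimes_AA'$ making $\rho$
equivariant. The map $\rho\circ\gJ$ induces the unique isomorphism of bimodules
$\cM\otimes_AA'\iso K(\cX)\otimes_AA'$ sending $\IC^0$ to $[\cO_{\cB_x}]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We compare with Proposition \ref{action}. The map $\gJ$ commutes with $\pi$
by the definition of $f_k$. It commutes with $g$, because $\pi^m=X_1\cdots X_m$
takes the value $g^{-1}$ at every $p_k$. It remains to check that it commutes
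with $C_1$ on the $R$-basis $\IC^0,\dots,\IC^{m-1}$ of $\cM$. If $0\le k<m$ and
$k\neq1$, then $f_k$ is symmetric in $X_1,X_2$, so $C_1f_k=(s+s^{-1})f_k$ by
\eqref{DL}. For $k=1$, formula \eqref{DL} gives $T_1X_1=X_2$, whence
\begin{align*}
f_0-C_1f_1+f_2&=1-s^{m-2}(X_1+X_2)+s^{2m-4}X_1X_2\\
&=(1-s^{m-2}X_1)(1-s^{m-2}X_2).
\end{align*}
The first factor vanishes at $p_2,\dots,p_m$ and the second one at $p_1$, so the
product lies in $J$. Thus $\gJ$ is a morphism of bimodules. It is surjective
because $1$ generates the bimodule $\cP$, and it is injective because
$f_0,\dots,f_{m-1}$ are linearly independent modulo $J$ by Proposition
\ref{basis}.

(2) By Proposition \ref{basis}, $\rho$ induces an isomorphism
$(\cP/J)\otimes_AA'\iso K(\cX)\otimes_AA'$. The claims now follow from Lemma
\ref{stable}, from (1), and from the fact that $\IC^0$ generates $\cM$.
\end{proof}

\begin{remark}
For $m\geq3$ the inversion of $1-s^2$ is needed even to define the action. Indeed
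$\pi^{-1}(f_2-sf_1)=f_1-sf_0$, so \eqref{diagonal} gives
$\pi^{-1}y_2=s(1-s^2)^{-1}y_1$.
\end{remark}

\begin{remark}
A symmetric Laurent polynomial in the $X_i^{-1}$ takes the same value at all the
$p_k$, namely its value at $(g,s^{m-2},s^{m-4},\dots,s^{2-m})$. So Theorem
\ref{main}(1) also shows that the center of $\HH_H$ acts on $\cM$ through the
restriction of representations from $\check H$ to $\check G\times\Gm$.
\end{remark}

\section{Appendix: the convolution action}

Let $Z=\widetilde\cN_{\check H}\times_{\cN_{\check H}}\widetilde\cN_{\check H}$
be the Steinberg variety. The algebra $K^{\check H\times\Gm}(Z)$ acts by
convolution on the left on
$K^{\check H\times\Gm}(\widetilde\cN_{\check H})=A[X_1^{\pm1},\dots,X_m^{\pm1}]$
and on the right on $K(\cX)$. By the theorem of Kazhdan--Lusztig and Ginzburg
(\cite{KL}, \cite[Theorem 7.2.5 and \S7.6]{CG}), it is isomorphic to $\HH_H$ as
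an $A$-algebra. As in \cite[\S9.1]{FH}, we normalize the isomorphism so that the
left action is the polynomial representation \eqref{DL}. Concretely, $X_i$ is the
line bundle $(F_i/F_{i-1})^{-1}$ on the diagonal, and
$T_i-s^2=X_{i+1}*[\cO_{Z_i}]*X_i^{-1}$ for $1\le i<m$, where $Z_i$ is the
irreducible component of $Z$ attached to $s_i$.

We turn right $\HH_H$-modules into left ones by the anti-involution
$\pi\mapsto\pi$, $T_i\mapsto T_{-i}$, which comes from transposing matrices in
the antidiagonal. This defines the bimodule $K(\cX)_{\conv}$.

\begin{theorem}\label{convolution}
Let $m\geq 1$.
\begin{enumerate}
\item There is an isomorphism of bimodules
$K(\cX)_{\conv}\iso\mathrm{Hom}_R(\cM,R)$.
\item The bimodules $K(\cX)_{\conv}$ and $\cM$ become isomorphic after inverting
the element $\delta=(1-gs^m)(1-gs^{-m})$ of $R$.
\item Let $m\geq3$, and specialize $s$ to $q^{1/2}\in\qelbar$. Then the
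$\HH_H$-module $\cM$ has a quotient of dimension one over $\qelbar$, and
$K(\cX)_{\conv}$ has none.
\end{enumerate}
\end{theorem}

Assertion (3) is unchanged if either action is twisted by an automorphism of the
$A$-algebra $\HH_H$. So it does not depend on the two conventions just made.

\begin{proof}
(1) For $a\in K(\cX)$ and $f\in\cP$, the equivariant Euler characteristic
$\chi(f\cdot a)\in R$ is the convolution $a*f$, where $a$ and $f$ are viewed as
correspondences between a point and $\widetilde\cN_{\check H}$. By associativity,
$(a*h)*f=a*(h*f)$ for $h\in\HH_H$. By Lemma \ref{free} and Theorem \ref{main}(1)
this pairing descends to $K(\cX)\times\cM$, and we only have to show that it is
perfect. Take the basis of $K(\cX)$ formed by $b_0=y_1$ and
$b_i=y_{i+1}-y_i=[\cO_{V_i}(-p_i)]$ for $1\le i<m$. For $i\geq1$ and $0\le k<m$,
the class $f_k\cdot b_i$ is that of a line bundle on $V_i$, of degree $0$ if
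$k=i$ and of degree $-1$ otherwise. Its Euler characteristic is a character in
the first case and zero in the second. As $\chi(f_0\cdot b_0)=1$, the matrix of
the pairing is triangular with invertible diagonal entries.

(2) Identify $\cM$ with the ring $A[\pi^{\pm1}]$ by $\IC^k\mapsto\pi^k$, so that
$g=\pi^{-m}$. For $i\in\Z/m$ let $\pr_i$ be the projection onto the summand
$R\pi^i$, and put
\[
c=s+s^{-1}-\pi-\pi^{-1}=-\pi^{-1}(\pi-s)(\pi-s^{-1}).
\]
By Proposition \ref{action} and conjugation by $\pi$, the element
$D_i=s+s^{-1}-C_i$ acts on $\cM$ as $c\circ\pr_i$. The $R$-bilinear form
$(a,b)\mapsto\pr_0(ab)$ on $A[\pi^{\pm1}]$ is perfect. For this form $\pi$ is
self-adjoint and $\pr_i$ is adjoint to $\pr_{-i}$. So by (1), $K(\cX)_{\conv}$ is
isomorphic to $A[\pi^{\pm1}]$ with $\pi$ acting by multiplication and $D_i$
acting as $\pr_i\circ c$. Multiplication by $c$ is then a morphism of bimodules
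$K(\cX)_{\conv}\to\cM$. It becomes an isomorphism after inverting $\delta$,
because $c$ divides $\delta=g^2(\pi^m-s^m)(\pi^m-s^{-m})$.

(3) We keep these descriptions. Evaluation at $\pi=s$ kills the image of every
$D_i$ in $\cM$, so it defines a one-dimensional quotient. A one-dimensional
quotient of $K(\cX)_{\conv}$ would be given by evaluation at $\pi=\zeta$ for some
$\zeta\neq0$, and $D_1$ would act on it by a scalar $\lambda$. As $m\geq3$, the
operator $\pr_1\circ c$ sends $1$, $\pi$, $\pi^2$ to $-\pi$, $(s+s^{-1})\pi$,
$-\pi$ respectively. Hence
\[
\lambda=-\zeta=s+s^{-1}=-\zeta^{-1}.
\]
This gives $q+2+q^{-1}=\lambda^2=1$, which is absurd.
\end{proof}

\begin{thebibliography}{BKK}

\bibitem[AH]{AH} H.~Abe and T.~Horiguchi, \emph{The torus equivariant cohomology
rings of Springer varieties}, arXiv:1404.1217.

\bibitem[BKK]{BKK} R.~Bezrukavnikov, V.~Kac and V.~Krylov, \emph{Subregular
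nilpotent orbits and explicit character formulas for modules over affine Lie
algebras}, arXiv:2209.08865.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and
complex geometry}, Birkh\"auser, Boston, 1997.

\bibitem[FH]{FH} B.~Farang-Hariri, \emph{Geometric tamely ramified local theta
correspondence in the framework of the geometric Langlands program},
arXiv:1501.06793.

\bibitem[Fu]{Fu} H.~Fu, \emph{Derived Weil representation and relative Langlands
duality}, arXiv:2603.26058.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Proof of the Deligne--Langlands
conjecture for Hecke algebras}, Invent. Math. \textbf{87} (1987), 153--215.

\bibitem[LL]{LL} V.~Lafforgue and S.~Lysenko, \emph{Geometric Weil
representation: local field case}, Compos. Math. \textbf{145} (2009), 56--88.

\bibitem[Lu1]{Lu1} G.~Lusztig, \emph{Affine Hecke algebras and their graded
version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

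\bibitem[Lu2]{Lu2} G.~Lusztig, \emph{Bases in equivariant $K$-theory. II},
Represent. Theory \textbf{3} (1999), 281--353.

\bibitem[Lu3]{Lu3} G.~Lusztig, \emph{Notes on affine Hecke algebras}, in:
Iwahori--Hecke algebras and their representation theory, Lecture Notes in Math.
\textbf{1804}, Springer, 2002, 71--103.

\bibitem[Ly]{Ly} S.~Lysenko, \emph{Geometric theta-lifting for the dual pair
$\mathrm{SO}_{2m},\mathrm{Sp}_{2n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44}
(2011), 427--493.

\bibitem[Mi]{Mi} A.~M\'inguez, \emph{Correspondance de Howe explicite: paires
duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 717--741.

\bibitem[Ra]{Ram} A.~Ram, \emph{Calibrated representations of affine Hecke
algebras}, arXiv:math/0401323.

\bibitem[Sh]{Sh} G.~Shtotland, \emph{Relative Kazhdan--Lusztig isomorphism for
$GL_{2n}/Sp_{2n}$}, arXiv:2601.22846.

\bibitem[Um]{Uma} V.~Uma, \emph{Equivariant $K$-theory of Springer varieties},
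arXiv:2301.01886.

\end{thebibliography}
\end{document}
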